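# Gluing negatively curved 2-complexes by compressing geodesics to single edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Brown's gluing theorem for negatively curved 2-complexes, and of its consequence that hyperbolic limit groups are CAT(−1). Tietze moves, realised by Euclidean triangles, turn any finite family of closed geodesics into powers of single edges. Each edge cylinder is then one Euclidean trapezoid, and negative curvature is restored at the end by continuity. For compact vertex spaces, the same argument replaces Brown's malnormality hypothesis by a necessary and sufficient condition.

## 1. Introduction

As in [Br], complexes are locally finite but need not be compact. The term "2-complex" includes graphs and points. A simplicial 2-complex is *negatively curved* if, for some $k<0$, it is built from geodesic simplices of constant curvature $k$ glued by isometries, and is locally CAT($k$).

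Attaching maps in a graph of spaces are $\pi_1$-injective. Subgroups $H_1,\dots,H_m$ form a *malnormal family* if $gH_ig^{-1}\cap H_j\neq 1$ implies $i=j$ and $g\in H_i$.

**Theorem A** (Brown [Br, Theorem 3.1]). *Let $X$ be a graph of spaces with finite underlying graph, such that:*

1. *each vertex space is a point (type P), a simplicial circle (type N), or a connected negatively curved simplicial 2-complex that is neither of these (type M);*
2. *each edge space is a point or a circle;*
3. *each circular edge space joins a type N space to a type M space;*
4. *circular edge spaces are attached along simplicial closed geodesics, not necessarily embedded;*
5. *in each type M vertex group, the incident edge groups form a malnormal family.*

*Then $X$ is homotopy equivalent to a negatively curved simplicial 2-complex, which is compact if the vertex spaces are compact.*

### Previous work

Bestvina and Feighn [BF] proved a combination theorem for hyperbolic groups, and Alibegović and Bestvina [AB] proved that limit groups are CAT(0). Brown proved Theorem A and deduced that hyperbolic limit groups are CAT(−1). Hensel and Kielak [HK] gave an equivariant version. Their gluing proposition follows Brown's method, quotes his annulus lemma, and assumes that the axes are transverse. Brown's is the only proof of Theorem A that I know.

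Brown first gains spare angle by moving the curvature towards zero. His proof then has three parts.

* He makes the geodesics transverse [Br, Lemma 2.31]. A three-case periodicity argument finds a place where two overlapping geodesics diverge. He attaches a triangle (a "fin") there and inducts on the number of repeated edges, changing the curvature each time.
* He constructs hyperbolic annuli with one geodesic boundary component, through four lemmas based on Lambert quadrilaterals [Br, Lemmas 2.26–2.29].
* He checks the final links by a second induction, using a quantitative "excess angle".

### What is new

We keep Brown's ideas of flattening the triangles, attaching fins, and using an annulus with a corner. Two observations remove most of the work.

**Overlaps never need to be examined.** Attach a triangle along *any* two distinct consecutive edges $ab$ of a geodesic, and substitute the third side for $ab$ everywhere. The words get shorter, so the process ends with each geodesic a power of one edge. This uses no malnormality. At the end, malnormality just says that the exponents are 1 and the edges are distinct. The substitution is a Tietze move, also familiar from data compression as byte pair encoding [Ga].

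**A Euclidean trapezoid suffices as the annulus.** Identifying its two legs gives an angle slightly below $\pi$ at the long end and slightly above $\pi$ at the short end. The reflex angle only helps the link condition, so there is no reason to straighten it.

Both attachments change a link in the same way, so one short lemma (Lemma 2) checks both. The construction is Euclidean, and the final curvature is chosen once, by continuity. The stability of strict link inequalities under perturbation is a standard idea; see [Mo] and [Br, Remark 6.2].

Sections 2–4 prove Theorem A in full, using no result of [Br]. Section 5 removes the malnormality hypothesis for compact vertex spaces, a relaxation anticipated in [Br, Remark 6.1], and deduces the theorem on limit groups.

## 2. Links

A *triangle complex* $K$ is a locally finite 2-complex whose 2-cells are attached along loops of three edges, with positive edge lengths satisfying the strict triangle inequalities around each 2-cell. Edges may be loops, and $K$ may be disconnected. For $\kappa\le0$, let $K_\kappa$ be $K$ with each 2-cell metrised as the triangle of curvature $\kappa$ with the given side lengths. Two barycentric subdivisions along geodesic segments make $K_\kappa$ simplicial without changing its metric.

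An oriented edge $e$ has length $|e|$ and reverse $\bar e$. We also write $e$ for the *direction* in which it leaves its initial vertex. The *link* of a vertex $v$ is the finite metric graph whose vertices are the directions at $v$. It has one arc for each triangle corner at $v$, of length the angle of that corner.

The *turns* of an edge loop $x_1\cdots x_n$ are the unordered pairs of directions $\{\bar x_j,x_{j+1}\}$, with indices modulo $n$. The *angle* of a turn is the distance between its two directions in the link, possibly infinite. A *cycle* is an embedded circle.

We use two standard local facts [BH, Chapters I.5, I.7 and II.5]:

* $K_\kappa$ is locally CAT($\kappa$) if and only if every cycle in every link has length at least $2\pi$ (the *link condition*).
* An edge loop is a closed geodesic if and only if all its turns have angle at least $\pi$.

The following comparison fact is also standard.

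**Lemma 1.** *Each angle of a triangle with fixed side lengths is a continuous, strictly increasing function of the curvature $\kappa\in(-\infty,0]$.*

*Proof.* Let the sides be $a,b,c$, and put $s=(a+b+c)/2$ and $\lambda=\sqrt{-\kappa}$. For $\kappa<0$, the angle $\alpha$ opposite $a$ satisfies the half-angle formula
$$\sin^2\frac\alpha2=\frac{\sinh\lambda(s-b)}{\sinh\lambda c}\cdot\frac{\sinh\lambda(s-c)}{\sinh\lambda b}.$$
Each factor has the form $\sinh\lambda x/\sinh\lambda y$ with $0<x<y$. It strictly decreases in $\lambda$, because $u\coth u$ is increasing. As $\lambda\to0$ it tends to $x/y$, which gives the Euclidean formula. ∎

Call $K$ **strict** if every cycle in every link of the Euclidean complex $K_0$ is longer than $2\pi$. Call an edge loop **wide** if all its turns have angle greater than $\pi$ in $K_0$. By Lemma 1, a negatively curved 2-complex is strict, and its simplicial closed geodesics are wide.

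**Lemma 2.** *Let $L$ be a finite metric graph whose cycles are all longer than $2\pi$, and let $p,q$ be vertices with $d(p,q)>\pi$. Join $p$ to $q$ by a new arc of length $\pi-\varepsilon$. If $\varepsilon>0$ is small enough, then all cycles are still longer than $2\pi$, and every pair of vertices other than $\{p,q\}$ that was more than $\pi$ apart remains so.*

*Proof.* Take $\varepsilon$ smaller than $\pi$, than $d(p,q)-\pi$, and than the length of every arc of $L$. A cycle through the new arc has length at least $d(p,q)+\pi-\varepsilon>2\pi$. An embedded path that uses the new arc and joins a pair of vertices other than $\{p,q\}$ also contains an old arc, so it is longer than $\pi$. ∎

## 3. Compression

**Lemma 3.** *Let $\gamma_1,\dots,\gamma_m$ be wide loops in a strict triangle complex $K$. By adding finitely many edges and triangles, one obtains a strict complex $K'$ that deformation retracts to $K$, and in which each $\gamma_i$ is freely homotopic to a positive power of a wide loop with one edge.*

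*Proof.* Regard the loops as cyclic words in the oriented edges, and induct on their total number of letters. If each is a power of one letter, we are done, since $e^n$ and $e$ have the same turns.

Otherwise some loop contains consecutive letters $ab$ with $b\ne a$. Also $b\neq\bar a$, because the turn $\{\bar a,b\}$ has nonzero angle. Attach a Euclidean triangle with two sides glued to $a$ and $b$, and with angle $\pi-\varepsilon$ between them. Its third side is a new edge $c$, homotopic to the path $ab$. Pushing $c$ across the triangle is a deformation retraction to $K$.

The three corners add three arcs to the links:

* an arc of length $\pi-\varepsilon$ from $\bar a$ to $b$;
* a pendant arc from $a$ to the new direction $c$;
* a pendant arc from $\bar b$ to the new direction $\bar c$.

Choose $\varepsilon$ by Lemma 2 for the pair $\{\bar a,b\}$. Pendant arcs create no cycles and change no old distances. So the new complex is strict, and every turn of the $\gamma_i$ other than $\{\bar a,b\}$ still has angle greater than $\pi$.

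In all the cyclic words, replace every $ab$ by $c$ and every $\bar b\bar a$ by $\bar c$. These occurrences are disjoint, since $a,b,\bar a,\bar b$ are four distinct letters. The substitution preserves free homotopy classes and reduces the number of letters.

It also deletes every occurrence of the turn $\{\bar a,b\}$. In each remaining turn, the only possible changes are that a direction $a$ becomes $c$, or a direction $\bar b$ becomes $\bar c$. These changes move endpoints outwards along pendant arcs, so they do not decrease the angle. The new loops are therefore wide, and the inductive hypothesis applies. ∎

For example, in a rose with petals $a,b$, the substitutions $c=ab$, $d=ac$, $f=cb$, $g=cf$ give
$$(aab,\ ababb)\to(ac,\ ccb)\to(d,\ ccb)\to(d,\ cf)\to(d,\ g).$$

## 4. Proof of Theorem A

The homotopy type of a graph of spaces is unchanged if we enlarge a vertex space to a complex that deformation retracts to it, or if we change attaching maps by homotopies [Ha, Proposition 0.18]. These are the only topological changes we make.

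**Step 1. Compress.** Let $K$ be the disjoint union of the type M spaces. Let $\gamma_1,\dots,\gamma_m$ be the attaching loops in $K$ of the circular edge spaces. Then $K$ is strict and the $\gamma_i$ are wide. By Lemma 3, we may replace $K$ by $K'$ and each $\gamma_i$ by $e_i^{n_i}$, where $e_i$ is a wide one-edge loop.

If $n_i>1$, then $e_i$ centralises the infinite cyclic edge group $\langle e_i^{n_i}\rangle$ without belonging to it. If $e_i$ and $e_j$ lie on the same edge for some $i\neq j$, then two edge groups have conjugates that intersect nontrivially. Malnormality excludes both.

Thus the $i$th cylinder joins $e_i$ to a type N circle, and the $e_i$ lie on distinct edges. The cylinder is attached to that circle with some degree $\pm d_i$, where $d_i\geq1$. Choose $t>0$ with $d_it<|e_i|$ for all $i$. Make each type N circle a single loop edge of length $t$.

**Step 2. Attach trapezoids.** For $i=1,\dots,m$ in turn, take a Euclidean isosceles triangle with base $|e_i|$ and small apex angle $\varepsilon_i$. Cut off its tip parallel to the base, leaving a trapezoid whose top has length $d_it$. Divide the trapezoid into two triangles by a diagonal, and identify its two legs to form an annulus $A_i$.

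Each boundary circle of $A_i$ has one vertex. The total angle is $\pi-\varepsilon_i$ at the base vertex and $\pi+\varepsilon_i$ at the top vertex.

Glue the base of $A_i$ to $e_i$. This adds a subdivided arc of length $\pi-\varepsilon_i$ from $\bar e_i$ to $e_i$ in the link of the base vertex. The link of the top vertex is a path. Choose $\varepsilon_i$ by Lemma 2. Then the complex stays strict, and the loops $e_j$ with $j>i$ stay wide, because $\{\bar e_j,e_j\}\ne\{\bar e_i,e_i\}$. Call the final complex $K''$.

**Step 3. Restore negative curvature.** Only finitely many vertices of $K''$ belong to added cells. At these vertices, finitely many strict inequalities hold in $K''_0$: all link cycles are longer than $2\pi$, and the top angle of each $A_i$ exceeds $\pi$. By continuity, they hold in $K''_\kappa$ for all $\kappa<0$ close to $0$.

Fix such a $\kappa$ that also exceeds the original curvatures of the finitely many type M spaces. At every other vertex, the link is the original link with its arcs lengthened, by Lemma 1. So $K''_\kappa$ satisfies the link condition, whether or not it is compact.

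**Step 4. Close up.** Divide the top of $A_i$ into $d_i$ edges of length $t$. Subdivide the adjacent triangle accordingly, by geodesic segments from the opposite corner; this does not change the metric. At each top vertex, the link is a path of length at least $\pi$ between the two directions along the top.

Wrap the top around its type N circle with the required degree, isometrically on each edge. The link of the vertex of a type N circle now consists of two directions joined by paths with disjoint interiors, each of length at least $\pi$. Its cycles therefore have length at least $2\pi$. The links at the vertices of $K'$ are unaffected.

Finally, add the type P points, and realise each point edge space by an edge between vertices of the appropriate vertex spaces. This adds only isolated points to links.

The resulting complex is homotopy equivalent to $X$, has all its triangles of curvature $\kappa<0$, and satisfies the link condition. It is compact if $K$ is compact. Subdividing makes it simplicial. ∎

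## 5. Removing malnormality, and limit groups

Let $\mathcal N$ be the class of fundamental groups of compact connected negatively curved 2-complexes. By rescaling and the Cartan–Hadamard theorem [BH, II.4.1], such a group acts freely and geometrically on a CAT(−1) 2-complex. In particular it is torsion-free and hyperbolic.

Consider the following condition on a group:

> $(*)$ If $g\neq1$ and $hg^ph^{-1}=g^q$ for some nonzero integers $p,q$, then $\langle g,h\rangle$ is cyclic.

Torsion-free hyperbolic groups satisfy $(*)$. Indeed, their infinite cyclic subgroups are undistorted and have finite index in their centralisers [BH, III.Γ.3.10]. The first fact gives $|p|=|q|$, so $\langle g,h\rangle$ normalises $\langle g^p\rangle$. By the second, $\langle g,h\rangle$ is virtually cyclic. Being torsion-free, it is cyclic.

Since Lemma 3 does not use malnormality, it gives the following sharp statement. We use basic Bass–Serre theory [Se].

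**Theorem B.** *Let $G$ be the fundamental group of a finite graph of groups whose vertex groups lie in $\mathcal N$ and whose edge groups are trivial or infinite cyclic. The following are equivalent:*

1. *$G\in\mathcal N$;*
2. *$G$ is hyperbolic;*
3. *$G$ satisfies $(*)$.*

*Proof.* The group $G$ is torsion-free because its vertex groups are. So (1)⇒(2)⇒(3) by the remarks above.

Assume (3). Realise the splitting by a graph of spaces with compact negatively curved vertex spaces, and with points and circles as edge spaces. By compactness, each attaching loop is freely homotopic to a closed geodesic. This consists of finitely many straight segments, so it is simplicial after subdivision [BH, Chapters I.3 and I.7].

Apply Lemma 3 to all these loops. The vertex spaces now form a finite strict complex $K'$. Each attaching loop is a nonzero power of one of the wide one-edge loops $e_1,\dots,e_m$, which we list so that they lie on distinct edges.

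Join each $e_j$ by a cylinder to a new circle $s_j$, and slide the attaching loops across these cylinders onto the $s_j$. This gives a graph of spaces for $G$ with the $s_j$ as additional vertex spaces. Let $Y$ be a component of the union of the $s_j$ and the original circular edge cylinders. It is a sub-graph of spaces, so the finitely generated group $H=\pi_1Y$ embeds in $G$.

We claim that $H\cong\mathbb Z$. All vertex and edge stabilisers in the Bass–Serre tree of $Y$ are infinite cyclic, so any two are commensurable. Let $g$ generate a vertex stabiliser. Then every $h\in H$ satisfies $hg^ph^{-1}=g^q$ for some nonzero $p,q$. The same is true with $g$ replaced by a generator of any cyclic subgroup $C$ containing $g$, so $\langle C,h\rangle$ is cyclic by $(*)$. Adjoining the generators of $H$ to $\langle g\rangle$ one at a time proves the claim.

Replace each such $Y$ by a circle with the same fundamental group. This does not change $G$, and each $s_j$ becomes a loop of nonzero degree. We are now in the situation reached in Step 1 of Section 4. Steps 2–4 give $G\in\mathcal N$. ∎

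In particular, a hyperbolic group that splits as a finite graph of finitely generated free groups with cyclic edge groups lies in $\mathcal N$. This is [Br, Theorem 5.8], proved there using JSJ decompositions and strong accessibility.

A *limit group* is a finitely generated fully residually free group. Like Brown, we use the embedding theorem of Kharlampovich and Myasnikov [KM] (see also [CG]). It implies that every limit group embeds in a group $G_n$, where $G_0$ is free and
$$G_{j+1}=G_j*_{C_j}(C_j\times\mathbb Z^{r_j}),\qquad C_j\le G_j\text{ abelian}.$$

**Corollary C** (Brown [Br, Theorems 4.1 and 4.10]). *For a limit group $G$, the following are equivalent: $G\in\mathcal N$; $G$ is CAT(−1); $G$ is hyperbolic; $G$ contains no $\mathbb Z^2$.*

*Proof.* Each condition implies the next, for any group. Suppose that $G$ contains no $\mathbb Z^2$. Since $G$ is residually free, it is torsion-free.

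Every nontrivial abelian subgroup $A\le G$ has a nontrivial image in a free group, and this image is $\mathbb Z$. Hence $A\cong\mathbb Z\times B$ for some $B$. As there is no $\mathbb Z^2$ and no torsion, $B=1$. So abelian subgroups of $G$ are cyclic.

If $hg^ph^{-1}=g^q$ with $p,q\neq0$, then the images of $g$ and $h$ in every free group commute. By residual freeness, $g$ and $h$ commute. So $G$ satisfies $(*)$.

Embed $G$ in $G_n$ and induct on $n$. If $n=0$, then $G$ is the fundamental group of a finite graph. If $n>0$, the finitely generated group $G$ acts on the Bass–Serre tree of the last amalgam, and so splits as a finite graph of groups. The edge groups are abelian, hence trivial or infinite cyclic. The vertex groups are finitely generated, because $G$ and the edge groups are.

Each vertex group is either abelian, hence cyclic, or a limit group without $\mathbb Z^2$ that embeds in $G_{n-1}$. All of them therefore lie in $\mathcal N$, and Theorem B gives $G\in\mathcal N$. ∎
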